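\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=95pt,bottom=80pt,left=85pt,right=85pt]{geometry}
\usepackage[all]{xy}
\usepackage{tabularx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{Thm}{Main Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theorem}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
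\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Frobenius summands of Fano threefolds with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homogeneous coordinate ring of a smooth cubic threefold in characteristic $p\geq 5$ never has finite $F$-representation type.
In large characteristic, we prove the same for every smooth del Pezzo threefold of degree at most $4$, and for the reductions of a general Fano threefold of Picard number one and index one.
This decides the question for a general member of 14 of the 17 families of Fano threefolds with Picard number one, namely all but $\PP^3$, the quadric and the quintic del Pezzo threefold.
Our method is to transfer Frobenius push-forwards to the variety of lines and to count their endomorphisms there.
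\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, varieties are defined over an algebraically closed field $k$ of characteristic $p>0$.
We write $F$ for the absolute Frobenius morphism and put $q=p^e$.
Let $X$ be a smooth projective variety with an ample line bundle $H$, and let
\[
R=R(X,H)=\bigoplus_{m\geq 0}H^0(X,H^m).
\]
Following Smith and Van den Bergh \cite{SV}, we say that $R$ has \emph{finite $F$-representation type} (\emph{FFRT}, for short) if, up to isomorphism and shift of degree, only finitely many indecomposable $\QQ$-graded $R$-modules occur as direct summands of the modules $R^{1/q}$, $e\geq 1$.

This property has been decided for rather few varieties.
It holds for toric varieties \cite{SV}, for quadrics (see \cite{Ach}), for the Grassmannians $\Gr(2,n)$ when $p$ is large \cite{RSV}, and for the quintic del Pezzo surface \cite{Har,Mal24}.
It fails for curves of positive genus \cite{SV} and for abelian varieties \cite{ST}.
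Hara and Ohkawa \cite{HO} treat normal graded rings of dimension two, and Mallory \cite{Mal23} rules out FFRT for
\begin{itemize}
\item[(a)] K3 surfaces which are not unirational, and Calabi--Yau varieties which are not uniruled,
\item[(b)] complete intersections of general type of dimension at least $3$.
\end{itemize}
His obstruction is the absence of differential operators of negative degree on $R$.
It is not available for Fano varieties in large characteristic, because $R$ is then strongly $F$-regular and has such operators \cite{Smi}.
Strong $F$-regularity alone does not imply FFRT: Takagi and Takahashi \cite[Remark~3.4]{TT} deduce this from a hypersurface of Singh and Swanson \cite{SS}, whose singularity is not isolated.
So it is natural to ask which smooth Fano varieties have a coordinate ring with FFRT.
We consider Fano threefolds with Picard number one, and prove the following.

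\begin{Thm}
Let $X$ be a smooth Fano threefold with $\Pic(X)=\ZZ H$ and $H$ ample.
Then $R(X,H)$ does not have FFRT in each of the following cases.
\begin{itemize}
\item[(a)] $X\subseteq\PP^4$ is a cubic and $p\geq 5$, or $X\subseteq\PP^5$ is an intersection of two quadrics and $p\geq 3$.
\item[(b)] $X$ is a del Pezzo threefold of degree $1$ or $2$, and $p\geq p_0$ for an absolute constant $p_0$.
\item[(c)] $X$ has index one and genus $g\leq 12$, and some connected component of its Hilbert scheme of lines is a smooth projective curve.
\end{itemize}
In the cases (a) and (b), the bundles $F^e_*\Oo_X$ already have infinitely many non-isomorphic indecomposable direct summands.
\end{Thm}

No generality is assumed in (a) and (b).
For instance, if $p\geq 5$ and $f$ is any nonsingular cubic form in five variables, then $k[x_0,\ldots,x_4]/(f)$ does not have FFRT.

We say that a property holds for almost all reductions of a complex variety if, for a model over a finitely generated subring $A\subseteq\CC$, it holds for the geometric fibers over all closed points of a dense open subset of $\Spec A$.
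Let $Q$ be the quadric threefold and $V_5$ the quintic del Pezzo threefold.

\begin{Cor}
Let $X$ be a complex Fano threefold with Picard number one other than $\PP^3$, $Q$ and $V_5$.
If $X$ has index one, assume that it is general in its family.
Then $R(X,H)$ fails to have FFRT for almost all reductions of $X$.
\end{Cor}

The three excluded varieties are exactly the Fano threefolds with Picard number one whose tangent bundle is big, by a theorem of H\"oring and Liu \cite{HL}.
Our result is not a complete classification.
We prove nothing about $V_5$, or about the special threefolds of index one which do not satisfy (c), and we do not compute $p_0$.

\medskip

Our strategy is as follows.
Let $\Kk$ be a family of lines on $X$, with universal family $\pi:\Uu\to\Kk$ and evaluation morphism $\mu:\Uu\to X$.
If $R(X,H)$ has FFRT, then the sheaves
\[
\Gg_e=\pi_*\mu^*F^e_*\Oo_X
\]
are direct sums of sheaves of bounded rank taken from a finite list, so they have many endomorphisms.
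When $X$ has index two, $\Kk$ is a surface, and $\Gg_e$ agrees with $F^e_*\Oo_\Kk$ away from the curve of lines with non-trivial normal bundle.
The sheaf $F^e_*\Oo_\Kk$ has few endomorphisms because $\Kk$ has many $1$-forms.
This is not yet a contradiction, since a modification along a curve can split a vector bundle.
The main point of the paper is Proposition~\ref{lattice}: there is a divisor $\Delta$ such that $\Gg_e$ differs from $(F^e_*\Oo_\Kk)(-\Delta)$ by an amount which is negligible compared with the rank.

Restrictions of Frobenius push-forwards to subvarieties are used by Carvajal-Rojas and Patakfalvi \cite{CRP} and by Mallory \cite{Mal25} to study positivity.
The ramification of a family of rational curves with trivial normal bundle is central to the work of Hwang and Mok \cite{HM} on finite morphisms.

\medskip

The paper is arranged as follows.

Section~2 contains the bounds for the number of endomorphisms, and a first criterion to disprove FFRT, which uses a ruled surface with negative normal bundle (Proposition~\ref{ruled}).

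In Section~3, we compare $\Gg_e$ with $F^e_*\Oo_\Kk$ and obtain a second criterion (Theorem~\ref{criterion}).
It applies to threefolds covered by rational curves with trivial normal bundle, whether or not they are Fano.

Section~4 proves (a) and (b) of the main theorem, and Section~5 proves (c) and the corollary.

\smallskip

Table~\ref{the_table} lists the 17 families, and its last column refers to the place where each case is treated.

\begin{table}[ht] \footnotesize \centering
\begin{tabularx}{\textwidth}{c|c|X|l|c}
\hline
Index & $H^3$ & \centering $X$ & Range & FFRT \\
\hline
4 & 1 & $\PP^3$ & & $\bigcirc$ \\
\hline
3 & 2 & the quadric $Q\subseteq\PP^4$ & & $\bigcirc$ \\
\hline
2 & 5 & the linear section $V_5$ of $\Gr(2,5)$ & & not treated \\
\hline
2 & 4 & an intersection of two quadrics in $\PP^5$ & all $X$, $p\geq 3$ & $\times$ (\ref{deg34}) \\
\hline
2 & 3 & a cubic in $\PP^4$ & all $X$, $p\geq 5$ & $\times$ (\ref{deg34}) \\
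\hline
2 & 2 & a quartic in $\PP(1,1,1,1,2)$ & all $X$, $p\geq p_0$ & $\times$ (\ref{deg12}) \\
\hline
2 & 1 & a sextic in $\PP(1,1,1,2,3)$ & all $X$, $p\geq p_0$ & $\times$ (\ref{deg12}) \\
\hline
1 & $2g-2$ & genus $g=3,\ldots,10$ or $12$ & general $X$, $p\gg 0$ & $\times$ (\ref{genus3}) \\
\hline
1 & 2 & a sextic in $\PP(1,1,1,1,3)$ & general $X$, $p\gg 0$ & $\times$ (\ref{genus2}) \\
\hline
\end{tabularx}

\vspace{1em}
\caption{The FFRT property of $R(X,H)$.}
\label{the_table}
\end{table}

\section{Frobenius Summands and a Criterion to Disprove FFRT}

In this section, we show that FFRT forces certain bundles to have many endomorphisms, and that Frobenius push-forwards on a variety with enough $1$-forms have few.
By a $\PP^1$-bundle we mean a smooth proper morphism whose geometric fibers are isomorphic to $\PP^1$.
The first lemma is standard (cf. \cite[Section~3]{HO}).

\begin{Lem}\label{finite}
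Let $X$ be a smooth projective variety and $H$ an ample line bundle such that $R(X,H)$ has FFRT.
Fix $j\geq 0$.
Then there are vector bundles $E_1,\ldots,E_N$ on $X$ such that every $F^e_*H^j$ is a direct sum of copies of the $E_i$.
\end{Lem}

\begin{proof}
The part of $R^{1/q}$ with degrees in $j/q+\ZZ$ is a direct summand whose associated sheaf is $F^e_*H^j$.
Hence there are finitely many non-zero vector bundles $E$ such that every $F^e_*H^j$ is a direct sum of bundles $E\otimes H^m$ with $m\in\ZZ$.
It remains to bound $m$.
By duality for the finite morphism $F^e$,
\[
(F^e_*H^j)\otimes H^a=F^e_*H^{j+aq},\qquad
(F^e_*H^j)^\vee\otimes H^a=F^e_*\big(\omega_X\otimes H^{-j}\otimes(H^a\otimes\omega_X^{-1})^q\big).
\]
By Fujita's vanishing theorem, these bundles have no higher cohomology for $a\geq a_0$, where $a_0$ does not depend on $e$.
By Castelnuovo--Mumford regularity, they are globally generated for some $a$ independent of $e$.
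So the slope of a direct summand of $F^e_*H^j$ is bounded on both sides, and hence so is $m$.
\end{proof}

\begin{Lem}\label{many}
Let $\Gg=\bigoplus_{i=1}^N G_i^{\oplus a_i}$ be a vector bundle on a smooth projective curve, where $\rk G_i\leq\rho$ for all $i$.
Then
\[
\dim\End(\Gg)\geq\frac{(\rk\Gg)^2}{N\rho^2}.
\]
\end{Lem}

\begin{proof}
We may discard the $G_i$ which are zero.
Then $\End(\Gg)$ contains a product of matrix algebras of sizes $a_i$, and $\sum a_i^2\geq(\sum a_i)^2/N\geq(\rk\Gg)^2/(N\rho^2)$.
\end{proof}

For a vector space or a vector bundle $V$, we denote by $T_q(V)=\bigoplus_jT_q^j(V)$ the quotient of $\Sym V$ by the ideal generated by the $q$-th powers of the elements of $V$.
It has rank $q^{\rk V}$.

\begin{Lem}\label{few}
Let $Y$ be a smooth variety, $M$ a line bundle on $Y$, and $C\subseteq Y$ a smooth irreducible projective curve.
Assume that either $Y=C$, or $Y$ is a surface and $C^2>0$.
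If $\Omega_Y|_C$ is generically generated by its global sections, then
\[
\dim\End\big((F^e_*M)|_C\big)\leq q^{\dim Y}.
\]
\end{Lem}

\begin{proof}
By adjunction, $\mathcal{E}nd(F^e_*M)=F^e_*\Dd$ for $\Dd=\mathcal{H}om(F^{e*}F^e_*M,M)$.
The powers of the ideal of the diagonal give the canonical filtration of $F^{e*}F^e_*M$, whose quotients are $M\otimes T^j_q(\Omega_Y)$ (cf. \cite{Sun}).
Thus $\Dd$ has a filtration with quotients $T^j_q(\Omega_Y)^\vee$.
As $T^j_q(\Omega_Y)|_C$ is generically generated by global sections, its dual embeds into the trivial bundle of the same rank.
So
\[
h^0\big(C,T^j_q(\Omega_Y)^\vee|_C\big)\leq\rk T^j_q(\Omega_Y),
\]
and a twist of this dual by a line bundle of negative degree has no sections.
If $Y=C$, we conclude by summing over $j$.
If $Y$ is a surface, then $(F^e_*\Dd)|_C=F^e_*(\Dd|_{qC})$, and $\Dd|_{qC}$ has a filtration with quotients $T^j_q(\Omega_Y)^\vee\otimes\Oo_C(-iC)$ for $0\leq i<q$.
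Only the terms with $i=0$ have sections, and we conclude in the same way.
\end{proof}

The filtration in the next proof is the analogue, for an unramified morphism, of the conormal filtration in \cite[Proposition~3.4]{Mal25}.

\begin{Prop}\label{ruled}
Let $X$ be a smooth projective threefold with an ample line bundle $H$.
Let $\pi:\Uu\to\Kk$ be a $\PP^1$-bundle over a smooth projective curve of positive genus, and $\mu:\Uu\to X$ an unramified morphism with normal bundle $\Nn$.
If $\mu^*H$ has degree $1$ and $\Nn$ has degree $-1$ on the fibers of $\pi$, then $R(X,H)$ does not have FFRT.
\end{Prop}

\begin{proof}
For a vector bundle $E$ on $X$, put $\Phi(E)=\pi_*\mu^*(E\otimes H^{-1})$.
Then $\Phi(F^e_*H)=\pi_*\mu^*F^e_*H^{1-q}$.

Let $\Uu_q=\Uu\times_{X,F^e}X$.
\'Etale locally, $\mu$ is the inclusion of a smooth divisor $\{y=0\}$, and then $\Uu_q=\{y^q=0\}$.
So $(F^e,\mu):\Uu\to\Uu_q$ is a closed immersion, whose ideal $J$ satisfies $J^q=0$ and $J^i/J^{i+1}\cong\Nn^{-i}$ for $0\leq i<q$.
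By base change, $\mu^*F^e_*H^{1-q}$ has a decreasing filtration with quotients
\[
F^e_*(\Nn^{-i}\otimes\mu^*H^{1-q}),\qquad 0\leq i\leq q-1,
\]
the last of which is a subsheaf.
The line bundle $\Nn^{-i}\otimes\mu^*H^{1-q}$ has degree $i+1-q$ on the fibers of $\pi$.
Its direct image is therefore zero for $i<q-1$, and is a line bundle $M_e$ on $\Kk$ for $i=q-1$.
Hence $\Phi(F^e_*H)\cong F^e_*M_e$.

This bundle has rank $q$, and its endomorphism algebra has dimension at most $q$ by Lemma~\ref{few}.
If $R(X,H)$ had FFRT, then by Lemma~\ref{finite} and Lemma~\ref{many} this dimension would be at least $cq^2$ for a constant $c>0$, since $\Phi$ preserves direct sums.
This is impossible for large $e$.
\end{proof}

\begin{Rmk}
Let $X$ be a Fano threefold which is the blow-up of a smooth threefold along a smooth curve of positive genus.
Proposition~\ref{ruled} applies to the exceptional divisor, so $R(X,\omega_X^{-1})$ does not have FFRT.
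\end{Rmk}

\section{Families of Curves with Trivial Normal Bundle}

In this section, $X$ is a smooth projective threefold and $\Kk$ is the smooth locus of an irreducible normal projective surface $\overline{\Kk}$.
We are given a $\PP^1$-bundle $\pi$ and a morphism $\mu$
\[\xymatrix @R=2pc @C=3pc {
\Uu \ar[r]^{\mu} \ar[d]_{\pi} & X \\
\Kk
}\]
which satisfy the following conditions.
\begin{itemize}
\item[(T1)] $\mu$ is \'etale at every point of a general fiber of $\pi$.
\item[(T2)] The image under $\mu$ of every prime divisor on $\Uu$ has dimension $2$.
\item[(T3)] For general $x\in X$, the tangent lines $d\mu(T_{\Uu/\Kk}|_u)\subseteq T_X|_x$, $u\in\mu^{-1}(x)$, are pairwise distinct.
\end{itemize}

The natural map $\mu^*F^e_*\Oo_X\to F^e_*\Oo_\Uu$ is an isomorphism wherever $\mu$ is \'etale.
It is injective because its source is locally free.
So we have an inclusion
\[
\Gg_e:=\pi_*\mu^*F^e_*\Oo_X\subseteq\pi_*F^e_*\Oo_\Uu=F^e_*\Oo_\Kk
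\]
of sheaves of rank $q^2$.
It is an equality outside the image in $\Kk$ of the locus where $\mu$ is not \'etale.
This image is a proper closed subset by (T1), and we call it the \emph{discriminant}.

Along the discriminant, a section of $\Gg_e$ gives an approximate linear relation between functions which are constant along different branches of the family.
In web geometry, exact relations of this kind are called abelian relations, and Abel's method studies them by differentiating along all branches but one (see \cite{PP}).
The next lemma applies this idea with divided powers.

\begin{Lem}\label{web}
Let $L$ be a finitely generated field of transcendence degree $3$ over $k$.
Let $z_{i1},z_{i2}\in L$ for $1\leq i\leq n$, and assume that the subspaces $V_i=\langle dz_{i1},dz_{i2}\rangle$ of $V=\Omega_{L/k}$ are pairwise distinct planes.
For $r\geq 1$, put $Q=p^r$ and $W_i=L^Q(z_{i1},z_{i2})$.
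Then, as vector spaces over $L^Q$,
\[
\dim W_i=Q^2
\quad\text{and}\quad
\dim\big(W_1\cap(W_2+\cdots+W_n)\big)\leq n^2r^nQ.
\]
\end{Lem}

\begin{proof}
We begin with the corresponding statement for the subalgebras $T_Q(V_i)\subseteq T_Q(V)$.

\smallskip
\noindent\underline{Claim.}
For each $a$, we have $\dim_L\big(T_Q(V_a)\cap\sum_{i\neq a}T_Q(V_i)\big)\leq nr^nQ$.
\smallskip

We may assume that $a=1$.
Choose $v_i\in V^\vee$ with kernel $V_i$.
Regard $\Sym V$ as the ring of polynomial functions on $V^\vee$, and define operators $\partial_i^{(m)}$ by $f(y+\lambda v_i)=\sum_m\lambda^m(\partial_i^{(m)}f)(y)$.
For $0<m<Q$, these operators act on $T_Q(V)$, commute with each other and preserve $T_Q(V_1)$.
Moreover, $\partial_i^{(m)}$ kills $T_Q(V_i)$.
Thus the intersection in the claim is killed by all the products
\begin{equation}\label{products}
\partial_2^{(p^{b_2})}\cdots\partial_n^{(p^{b_n})},\qquad 0\leq b_2,\ldots,b_n<r.
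\end{equation}

Fix $i\geq 2$.
As $V_i\neq V_1$, there is a basis $y_1,y_2$ of $V_1$ with $v_i(y_1)=1$ and $v_i(y_2)=0$.
Then
\[
\partial_i^{(p^b)}(y_1^my_2^l)=\tbinom{m}{p^b}\,y_1^{m-p^b}y_2^l,
\]
and the binomial coefficient is congruent modulo $p$ to the $b$-th digit of $m$ in base $p$.
So the common kernel on $T_Q(V_1)$ of the $r$ operators $\partial_i^{(p^b)}$ is $L[y_2]/(y_2^Q)$, which has dimension $Q$.
Consequently, for a subspace $U\subseteq T_Q(V_1)$, the space of all $f\in T_Q(V_1)$ with $\partial_i^{(p^b)}f\in U$ for every $b<r$ has dimension at most $Q+r\dim U$.
By induction, the common kernel of the operators \eqref{products} on $T_Q(V_1)$ has dimension at most $(1+r+\cdots+r^{n-2})Q$.
The claim follows.

\smallskip

Now consider the local $L$-algebra $S=L\otimes_{L^Q}L$, filtered by the powers of its maximal ideal.
Its associated graded algebra is $T_Q(V)$.
The subalgebra $L\otimes_{L^Q}W_i$ is generated by the two elements $1\otimes z_{ij}-z_{ij}\otimes 1$.
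Their $Q$-th powers vanish, and their initial forms $dz_{i1},dz_{i2}$ are linearly independent.
Hence $\dim W_i=Q^2$, and the associated graded space of $L\otimes_{L^Q}W_i$ is $T_Q(V_i)$.
The associated graded space of a sum contains the sum of the associated graded spaces, so the claim gives
\[
\dim(W_1+\cdots+W_n)\geq\dim_L\sum_iT_Q(V_i)\geq nQ^2-n^2r^nQ.
\]
Since $\dim W_1+\dim(W_2+\cdots+W_n)\leq nQ^2$, we obtain the assertion.
\end{proof}

\begin{Prop}\label{lattice}
Let $\Gamma\subseteq\Kk$ be an irreducible curve.
There is an integer $\delta\geq 0$, independent of $e$, such that $(F^e_*\Oo_\Kk)(-\delta\Gamma)\subseteq\Gg_e$ at the generic point of $\Gamma$, and such that the length $\lambda_e(\Gamma)$ of the quotient at this point satisfies
\[
\lim_{e\to\infty}\frac{\lambda_e(\Gamma)}{q^2}=0.
\]
\end{Prop}

\begin{proof}
Let $O$ be the local ring of $\Kk$ along $\Gamma$, with uniformizer $t$.
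Let $B$ be the local ring of $\Uu$ along the prime divisor $\pi^{-1}(\Gamma)$.
Then $t$ is also a uniformizer of $B$.
By (T2), $\pi^{-1}(\Gamma)$ dominates a prime divisor on $X$, whose local ring we denote by $A$.
The completions $\widehat A\subseteq\widehat B$ form a finite extension of discrete valuation rings.
The extension of their fraction fields is separable by (T1).
Let $n$ be its degree and $\Tr$ its trace, and define $\delta$ so that the different is $t^\delta\widehat B$.

\smallskip
\noindent\underline{Step 1.} \emph{We describe the stalk of $\Gg_e$ by means of the trace.}
\smallskip

The stalk of $F^e_*\Oo_\Kk$ along $\Gamma$ is $O$, viewed as an $O^q$-module, and the stalk $G_e$ of $\Gg_e$ is an $O^q$-submodule of it.
Let $h\in O$.
On the regular scheme $\Uu\times_\Kk\Spec O$, the locally free subsheaf $\mu^*F^e_*\Oo_X$ of $F^e_*\Oo_\Uu$ contains $\pi^*h$ over the generic fiber, by (T1).
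So it contains $\pi^*h$ everywhere if and only if it does at the generic point of the closed fiber.
This can be tested after completion, where the subsheaf becomes the subring $B'=\widehat A\cdot\widehat B^q$ of $\widehat B$.
Therefore
\[
G_e=O\cap B'.
\]

Let $b_1,\ldots,b_n$ be a basis of $\widehat B$ over $\widehat A$, and $b_1^*,\ldots,b_n^*$ the dual basis for the trace form.
By the definition of $\delta$, the $t^\delta b_i^*$ also form a basis of $\widehat B$, so the $t^{\delta q}(b_i^*)^q$ generate $B'$ over $\widehat A$.
As $\Tr(b^q)=\Tr(b)^q$, the families $(b_i^q)$ and $((b_i^*)^q)$ are again dual bases.
Hence
\[
B'=\{h\in\operatorname{Frac}\widehat B\mid\Tr(t^{-\delta q}hb^q)\in\widehat A\ \text{ for all }b\in\widehat B\}.
\]
In particular, $t^{\delta q}O\subseteq G_e$, which is the inclusion in the statement.
Put $\Pp_e=t^{-\delta q}G_e$.
Then $\lambda_e(\Gamma)$ is the length of $\Pp_e/O$ over $O^q$, and we have
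\begin{equation}\label{trace}
O\subseteq\Pp_e\subseteq t^{-\delta q}O,\qquad\Tr(g)\in\widehat A\ \text{ for all }g\in\Pp_e.
\end{equation}

\smallskip
\noindent\underline{Step 2.} \emph{We eliminate all terms of the trace but one.}
\smallskip

Fix an algebraic closure of $\operatorname{Frac}\widehat B$, and extend the valuation to it.
Let $\iota_1=\mathrm{id},\iota_2,\ldots,\iota_n$ be the embeddings of $\operatorname{Frac}\widehat B$ into it over $\operatorname{Frac}\widehat A$.
Their restrictions to $k(\Uu)$ are distinct, since $k(\Uu)$ generates $\operatorname{Frac}\widehat B$ over $\operatorname{Frac}\widehat A$.
Let $L$ be the compositum of the fields $\iota_i(k(\Uu))$.
It is a finite separable extension of $k(X)$.
Its valuation ring $\widetilde O$ contains $O$.
It is a localization of the integral closure of $A$ in $L$, and so it is a finite module over $\widetilde O^p$.

Let $z_1,z_2$ be a separating transcendence basis of $k(\Kk)$, and put $z_{ij}=\iota_i(z_j)$.
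The $\iota_i$ are distinct points of the geometric generic fiber of $\mu$.
The forms $dz_{i1},dz_{i2}$ span the annihilator, in $\Omega_{L/k}=\Omega_X\otimes L$, of the tangent line to the fiber of $\pi$ through the $i$-th point.
By (T3), Lemma~\ref{web} applies.
Fix $r\geq 1$, and let $Q=p^r$ and $W_i$ be as in that lemma.
Note that $W_i$ is the $L^Q$-span of $\iota_i(k(\Kk))$.
Consider the $L^Q$-linear projection
\[
P:L\to L/(W_2+\cdots+W_n).
\]
Then $\Lambda=P(\widetilde O)$ is a finitely generated $\widetilde O^Q$-module, and it does not depend on $e$.
For $g\in\Pp_e$, the element $\Tr(g)=g+\iota_2(g)+\cdots+\iota_n(g)$ lies in $\widetilde O$ by \eqref{trace}.
Therefore
\begin{equation}\label{bounded}
P(g)\in\Lambda\quad\text{for all $e$ and all }g\in\Pp_e.
\end{equation}

\smallskip
\noindent\underline{Step 3.} \emph{We estimate the length.}
\smallskip

Let $m_1,\ldots,m_{Q^2}$ be a basis of $O$ over $O^Q$.
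These elements span $W_1$ over $L^Q$.
By Lemma~\ref{web}, we can number them so that $P(m_1),\ldots,P(m_s)$ are linearly independent over $L^Q$ and
\[
Q^2-s\leq n^2r^nQ.
\]
Let $e\geq r$.
Each $g\in\Pp_e$ is uniquely written as $g=\sum_jg_jm_j$ with $g_j\in t^{-\delta q}O^Q$, and we have an $O^q$-linear map
\[
\psi:\Pp_e/O\to(t^{-\delta q}O^Q/O^Q)^{\oplus(Q^2-s)},\qquad g\mapsto(g_j)_{j>s}.
\]
Suppose that $\psi(g)=0$.
Then $g_jm_j\in O$ for $j>s$, so $\sum_{j\leq s}g_jP(m_j)\in\Lambda$ by \eqref{bounded}.
The intersection of $\Lambda$ with the span of $P(m_1),\ldots,P(m_s)$ is finitely generated over $\widetilde O^Q$.
Hence the valuations of $g_1,\ldots,g_s$ are bounded below independently of $g$ and $e$.
That is, $\ker\psi\subseteq t^{-c}O/O$ for a constant $c=c(r)$.

The residue field of $O$ is $k(\Gamma)$, so $O/tO$ has length $[k(\Gamma):k(\Gamma)^q]=q$ over $O^q$.
Thus $t^{-c}O/O$ has length $cq$.
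Likewise $t^{-\delta q}O/O$ has length $\delta q^2$, and it is the direct sum of $Q^2$ copies of $t^{-\delta q}O^Q/O^Q$.
We conclude that
\[
\lambda_e(\Gamma)\leq cq+(Q^2-s)\,\frac{\delta q^2}{Q^2}\leq cq+\frac{\delta n^2r^n}{p^r}\,q^2.
\]
So $\limsup_e\lambda_e(\Gamma)/q^2\leq\delta n^2r^n/p^r$ for every $r$, and the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

\begin{Theorem}\label{criterion}
Let $X$ be a smooth projective threefold with a family of rational curves satisfying (T1), (T2) and (T3).
Assume that $\Omega_\Kk$ is generically generated by global sections.
Then the bundles $F^e_*\Oo_X$, $e\geq 1$, have infinitely many non-isomorphic indecomposable direct summands.
In particular, $R(X,H)$ does not have FFRT for any ample line bundle $H$.
\end{Theorem}

\begin{proof}
Let $\Gamma$ run over the curves in the discriminant, and let $\Delta=\sum\delta_\Gamma\Gamma$ with $\delta_\Gamma$ as in Proposition~\ref{lattice}.
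Put
\[
\Mm_e=(F^e_*\Oo_\Kk)(-\Delta)=F^e_*\Oo_\Kk(-q\Delta).
\]
There is a finite set $Z_e\subseteq\Kk$ outside which the following hold: $\Gg_e$ is locally free, $\Mm_e\subseteq\Gg_e$, and $\Gg_e/\Mm_e$ is a successive extension of vector bundles on the curves $\Gamma$, of total rank $\lambda_e(\Gamma)$ on $\Gamma$.

Fix a projective embedding of $\overline\Kk$.
For each $e$, take a general hyperplane section $C$.
It is a smooth irreducible curve contained in $\Kk\setminus Z_e$, and $\Omega_\Kk|_C$ is generically generated by global sections.
We have an exact sequence
\[
0\to\Mm_e|_C\to\Gg_e|_C\to\tau_e\to 0,
\]
where $\tau_e$ has length at most $\sum_\Gamma\lambda_e(\Gamma)\deg\Gamma$.
This is $o(q^2)$ by Proposition~\ref{lattice}.
An endomorphism of $\Gg_e|_C$ is determined by its restriction to $\Mm_e|_C$.
So Lemma~\ref{few} gives
\[
\dim\End(\Gg_e|_C)
\leq\dim\End(\Mm_e|_C)+\dim\Hom(\Mm_e|_C,\tau_e)
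\leq q^2+q^2\cdot o(q^2)
=o(q^4).
\]

Suppose that every $F^e_*\Oo_X$ is a direct sum of copies of $E_1,\ldots,E_N$.
Then $\Gg_e$ is a direct sum of copies of the sheaves $\pi_*\mu^*E_i$.
If $\rho$ is the largest of their ranks, then $\dim\End(\Gg_e|_C)\geq q^4/(N\rho^2)$ by Lemma~\ref{many}.
This is a contradiction for large $e$.
The last assertion follows from Lemma~\ref{finite}.
\end{proof}

\section{Del Pezzo Threefolds}

In this section, we apply Theorem~\ref{criterion} to the family of lines on a del Pezzo threefold $X$ of degree $d\leq 4$.
By this we mean a smooth complete intersection
\[
X_{2,2}\subseteq\PP^5,\qquad X_3\subseteq\PP^4,\qquad X_4\subseteq\PP(1,1,1,1,2),\qquad X_6\subseteq\PP(1,1,1,2,3)
\]
for $d=4,3,2,1$ respectively, which is contained in the smooth locus of the ambient space $\PP$.
We put $H=\Oo_X(1)$, so that $\omega_X=H^{-2}$, and denote by $\varphi$ the map defined by $|H|$.
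It is an embedding for $d\geq 3$, a finite morphism onto $\PP^3$ for $d=2$, and a rational map to $\PP^2$ with one base point for $d=1$.

A \emph{line} on $X$ is the image of a morphism $\nu:\PP^1\to X$ such that $\nu^*H$ has degree $1$ and $H^0(X,H)\to H^0(\PP^1,\nu^*H)$ is surjective.
Then $\nu$ is an embedding, and $\varphi$ maps its image isomorphically onto a line.
We call a line $\ell$ \emph{good} if $N_{\ell|X}\cong\Oo_{\PP^1}^{\oplus 2}$ and, in the case $d=1$, if in addition $\ell$ lies on a smooth member of $|H|$.

\begin{Prop}\label{delPezzo}
Let $X$ be a del Pezzo threefold of degree $d\leq 4$ which contains a good line.
Then $X$ satisfies the assumptions of Theorem~\ref{criterion}.
\end{Prop}

\begin{proof}
A stable map to $X$ of genus $0$ and $H$-degree $1$, without marked points, has domain $\PP^1$ and is birational onto its image.
So its automorphism group scheme is trivial.
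By \cite{AO}, these maps are therefore parametrized by a projective scheme carrying a universal family, which is a $\PP^1$-bundle.
This scheme is smooth of dimension $2$ at a good line $\ell$, with tangent space $H^0(\ell,N_{\ell|X})$.
Let $\overline\Kk$ be the normalization of the irreducible component through $[\ell]$, and let $\pi:\Uu\to\Kk$ and $\mu:\Uu\to X$ be the universal family over its smooth locus.

As $N_{\ell|X}$ is trivial, $\mu$ is \'etale along $\pi^{-1}([\ell])$.
This gives (T1).
It also gives (T2) for the divisors which dominate $\Kk$.
Any other prime divisor is $\pi^{-1}(\Gamma)$ for a curve $\Gamma\subseteq\Kk$.
A birational map from $\PP^1$ is determined up to isomorphism by its image, so $\mu(\pi^{-1}(\Gamma))$ contains infinitely many curves.
This proves (T2).

\smallskip

We next prove (T3).
Let $\gamma$ be the rational map from $\Kk$ to a Grassmannian which sends a line to its image under $\varphi$.
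For $d\geq 2$ it is generically finite, because $\varphi$ is finite.
For $d=1$, let $\Sigma\in|H|$ be the smooth member containing $\ell$.
The differential of $\gamma$ at $[\ell]$ is the map $H^0(N_{\ell|X})\to H^0(N_{\Sigma|X}|_\ell)$.
Its kernel is $H^0(N_{\ell|\Sigma})=H^0(\Oo_{\PP^1}(-1))=0$, so $\gamma$ is again generically finite.

Let $\Kk'\subseteq\Kk$ be a dense open set which parametrizes pairwise distinct lines, and on which $\gamma$ is quasi-finite.
Each member of $\Kk'$ meets the other members with the same image under $\gamma$ in finitely many points.
So the set of all such points has dimension at most $2$, and the same is true of $\mu(\pi^{-1}(\Kk\setminus\Kk'))$.
Hence, for general $x\in X$, the points of $\mu^{-1}(x)$ correspond to lines which $\varphi$ maps isomorphically onto pairwise distinct lines through $\varphi(x)$.
Their tangent directions at $x$ are then distinct.

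\smallskip

It remains to construct $1$-forms on $\Kk$.
We use the infinitesimal Abel--Jacobi map, as in \cite{CG} and \cite{Wel}.
The composition $\mu^*\Omega^2_X\to\Omega^2_\Uu\to\pi^*\Omega_\Kk\otimes\omega_{\Uu/\Kk}$ and the isomorphism $R^1\pi_*\omega_{\Uu/\Kk}\cong\Oo_\Kk$ define a map
\[
H^1(X,\Omega_X^2)\to H^0(\Kk,\Omega_\Kk).
\]
Its evaluation at $[\ell]$ is the composition
\[
H^1(X,\Omega^2_X)\xrightarrow{\ \alpha\ }H^1(\ell,\Omega^2_X|_\ell)\xrightarrow{\ \beta\ }\Omega_\Kk|_{[\ell]}\otimes H^1(\ell,\omega_\ell).
\]
As $\mu$ is \'etale along $\pi^{-1}([\ell])$, the map $\beta$ is induced by a surjection of sheaves on a curve, and so it is surjective.

To treat $\alpha$, let $a_i$ be the weights of $\PP$ and $d_j$ the degrees of the equations of $X$.
Since $\Omega^2_X\cong T_X(-2)$, we have an exact sequence
\[
0\to\Omega^2_X\to T_\PP|_X(-2)\to\bigoplus_j\Oo_X(d_j-2)\to 0.
\]
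The bundle $T_\PP|_\ell(-2)$ is a quotient of $\bigoplus_i\Oo_\ell(a_i-2)$ with $a_i\geq 1$, so its $H^1$ vanishes.
Thus the connecting map $\bigoplus_jH^0(\Oo_\ell(d_j-2))\to H^1(\Omega^2_X|_\ell)$ is surjective.
The restrictions $H^0(\Oo_X(d_j-2))\to H^0(\Oo_\ell(d_j-2))$ are surjective as well, because $\ell$ is a line.
So $\alpha$ is surjective, and $\Omega_\Kk$ is generated by global sections at $[\ell]$.
\end{proof}

To prove (a) and (b) of the main theorem, it is now enough to find a good line.

\subsection{Degree 3 and 4}\label{deg34}
Let $X$ be a smooth cubic threefold with $p\geq 5$, or a smooth intersection of two quadrics with $p\geq 3$.
The normal bundle of a line has degree $0$ and is a subbundle of a direct sum of copies of $\Oo_{\PP^1}(1)$.
So it is $\Oo_{\PP^1}^{\oplus 2}$ or $\Oo_{\PP^1}(1)\oplus\Oo_{\PP^1}(-1)$.
Therefore the Hilbert scheme of lines is smooth of pure dimension $2$, and its universal family is smooth of pure dimension $3$.

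The fiber of the evaluation morphism over $x\in X$ is cut out, in the projective plane of tangent directions at $x$, by a conic and a cubic if $d=3$, and by two conics if $d=4$.
For general $x$ it is finite, of length $6$ or $4$.
This length is prime to $p$.
Hence some component of the universal family dominates $X$ with degree prime to $p$, and so is generically \'etale over $X$.
The normal bundle of a general line in this component is generically generated by global sections, so it is trivial.
Thus $X$ contains a good line, which proves (a).

\subsection{Degree 1 and 2}\label{deg12}
Assume first that $X$ is defined over an algebraically closed field of characteristic $0$.
A general $\Sigma\in|H|$ is a smooth del Pezzo surface of degree $d$, and each $(-1)$-curve $\ell$ on it is a line.
Indeed, $H.\ell=1$, and for $d=1$ the curve $\ell$ avoids the base point, since otherwise it would be a component of a member of $|{-K_\Sigma}|$, while all these members are irreducible of arithmetic genus $1$.

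The curve $\ell$ deforms with $\Sigma$, and we claim that its deformations cover $X$.
Otherwise they sweep out an irreducible surface $D$, and $\varphi(D)$ is a surface since it contains a line in a general hyperplane.
By Bertini's theorem, $D\cap\Sigma$ is irreducible and generically reduced, so it equals $\ell$.
But $D$ is ample as $\Pic(X)=\ZZ H$, and this contradicts $\ell^2=-1$.
So the claim holds, and a general deformation of $\ell$ is a good line by generic smoothness.

Now the equations of del Pezzo threefolds of degree $d$ are parametrized by a scheme of finite type over $\ZZ$.
By Chevalley's theorem, the points at which the geometric fiber has no good line form a constructible subset.
We have just seen that its image in $\Spec\ZZ$ misses the generic point, so this image is a finite set of primes.
This proves (b).

\section{Fano Threefolds of Index One}

In this section, $X$ is a smooth Fano threefold with Picard number one and $H=\omega_X^{-1}$.
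By saying that $X$ has genus $g$, we mean that $\chi(\Oo_X)=1$ and $H^3=2g-2$.
Over $\CC$, the possible values are $2\leq g\leq 10$ and $g=12$ (see \cite{IP}).
A line is now a smooth rational curve $\ell$ with $H.\ell=1$.

\begin{Prop}\label{indexone}
Assume that $X$ has genus $g\leq 12$, and that some connected component $\Kk$ of the Hilbert scheme of lines on $X$ is a smooth projective curve.
Then $R(X,H)$ does not have FFRT.
\end{Prop}

\begin{proof}
For $[\ell]\in\Kk$, the bundle $N_{\ell|X}$ has degree $-1$ and $h^0(N_{\ell|X})=1$.
So $N_{\ell|X}\cong\Oo_{\PP^1}\oplus\Oo_{\PP^1}(-1)$.
Its non-zero sections vanish nowhere, and hence the evaluation morphism $\mu:\Uu\to X$ of the universal family is unramified.
Put $h=c_1(\mu^*H)$.
The normal bundle $\Nn$ of $\mu$ has class $K_\Uu+h$, which has degree $-1$ on the fibers of $\pi:\Uu\to\Kk$.
By Proposition~\ref{ruled}, it suffices to show that the genus $g'$ of $\Kk$ is positive.

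On the ruled surface $\Uu$, we have
\[
c_2(\Uu)=4(1-g'),\qquad K_\Uu^2=8(1-g'),\qquad(K_\Uu+h).h=2g'-2.
\]
So the exact sequence $0\to T_\Uu\to\mu^*T_X\to\Nn\to 0$ gives
\[
c_2(\mu^*T_X)=c_2(\Uu)-K_\Uu.(K_\Uu+h)=2g'-2+h^2.
\]
As $X$ has Picard number one, $\mu_*[\Uu]\equiv mH$ for some $m>0$.
Then $h^2=m(2g-2)$, and $c_2(\mu^*T_X)=m\,c_1(X).c_2(X)=24m$ by the Riemann--Roch theorem.
Therefore
\[
2g'-2=m(26-2g)>0.\qedhere
\]
\end{proof}

This proves (c) of the main theorem.

We turn to the corollary.
A complex Fano threefold with Picard number one and index at least two is $\PP^3$, $Q$, $V_5$, or one of the threefolds of Section~4 (see \cite{IP}), and the latter are covered by (a) and (b).
For index one, the assumptions of Proposition~\ref{indexone} pass from a complex threefold to almost all of its reductions; the Picard number remains one because the second Betti number does.
So it is enough to show that the Hilbert scheme of lines on a general complex $X$ is a non-empty smooth projective curve.

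\subsection{Genus at least 3}\label{genus3}
For a general complex $X$ of genus $g\geq 3$, the Hilbert scheme of lines is a smooth irreducible projective curve by \cite[Theorem~4.2.7]{IP}.

\subsection{Genus 2}\label{genus2}
In this case $X=\{w^2=f\}\subseteq\PP(1,1,1,1,3)$ for a sextic form $f(x_0,\ldots,x_3)$.
A line $\ell$ on $X$ is given by a line $l\subseteq\PP^3$ and a cubic form $w_0$ on $l$ with $w_0^2=f|_l$.
The scheme $Z_f$ of such pairs is finite over $\Gr(2,4)$, and hence projective.
The triples $(l,w_0,f)$ form an affine bundle $Z$ over the $8$-dimensional variety of all pairs $(l,w_0)$.
So $Z$ is smooth, and its dimension exceeds that of the space of sextics by $8-7=1$.

Let $l=\{x_2=x_3=0\}$ and write $f=w_0^2+x_2a_2+x_3a_3$.
The projection from $Z$ to the space of sextics is smooth at $(l,w_0,f)$ if and only if
\[
(a_2,a_3,-2w_0):H^0(\Oo_l(1))^{\oplus 2}\oplus H^0(\Oo_l(3))\to H^0(\Oo_l(6))
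\]
is surjective.
This holds for $w_0=x_0^3$, $a_2=x_0^2x_1^3$ and $a_3=x_1^5$, so the projection is dominant.
By generic smoothness, $Z_f$ is a non-empty smooth curve for general $f$.
Its tangent space at $[\ell]$ is the kernel of the map above, which is $H^0(N_{\ell|X})$.
Thus the Hilbert scheme of lines is a smooth projective curve, and the corollary is proved.

\bigskip

\end{document}
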